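\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Un}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathcal Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Homogeneous even Clifford structures]{Homogeneous even Clifford structures:\\ the complete classification in equal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

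\begin{document}

\begin{abstract}
We determine, for every $r\ge4$, the compact simply connected homogeneous spaces of non-zero Euler characteristic that carry an invariant even Clifford structure of rank $r$. This completes the classification proposed by Moroianu and Pilca, previously known for $r=3$ and $r\ge9$. Rank $7$ never occurs. For $r\ge5$ and dimension greater than $8$ there is exactly one non-symmetric example, $\SO(9)/(\Un(3)\times\SO(3))$, of rank $6$. In rank $4$ there are infinitely many. We also extend the Moroianu--Pilca rank bound to all compact homogeneous spaces, in an asymptotically sharp form.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=G/H$ with $G$ compact, and let $\m$ be the isotropy module. An \emph{invariant even Clifford structure of rank $r\ge3$} consists of an $H$-invariant inner product on $\m$, a homomorphism $\rho:H\to\mathrm{PSO}(r)$, and a $\rho$-equivariant unital algebra homomorphism $\varphi:\Cl^0_r\to\operatorname{End}\m$ that maps $\so(r)$ to skew-symmetric endomorphisms.

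This includes the \emph{projective} structures of \cite[Remark 2.5]{MS}, for which $\rho$ does not lift to $\SO(r)$. The rank $16$ example in \cite{MP} is already of this kind. Existence does not depend on the metric, since any two invariant inner products differ by an equivariant automorphism of $\m$.

An \emph{equal rank space} is a simply connected $M=G/H$ of positive dimension, where $G$ is compact, connected and almost effective, and $\rk H=\rk G$. The last condition is equivalent to $\chi(M)\neq0$. We identify two such spaces if their pairs $(\g,\h)$ are isomorphic, and ``symmetric'' refers to this pair. Non-effective actions are tacitly made effective.

\subsection*{Known results}
\begin{itemize}
\item Moroianu and Semmelmann \cite[Theorem 2.14]{MS} classified parallel structures. For $r\ge5$, the compact simply connected manifolds of dimension greater than $8$ with a parallel, possibly projective, structure are exactly the symmetric spaces in Theorem \ref{A}(a) below.
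\item Moroianu and Pilca \cite{MP} proved that on an equal rank space $r\le 8$ or $r\in\{9,10,12,16\}$, and identified the space in the last four cases. They proposed the classification for all $r\ge3$, expecting only symmetric spaces.
\item Moroianu, Pilca and Semmelmann \cite[Theorem 1.1]{MPS} settled $r=3$. The equal rank spaces that occur form the list
\[
\QQ=\{\text{Wolf spaces (including $S^4$ and $\CC P^2$)},\quad S^2\times S^2,\quad \SO(7)/\Un(3)\}.
\]
\item The compact simply connected homogeneous $8$-manifolds with an invariant $\Spin(7)$-structure, that is $r=7$ and $\dim M=8$, were classified in \cite{ACFR}.
\end{itemize}

\subsection*{New results}
We settle all the remaining ranks, $4\le r\le8$. The proof for $r\ge5$ is uniform and also recovers the results of \cite{MP}.

\begin{theorem}\label{A}
An equal rank space $M$ carries an invariant even Clifford structure of rank $r\ge5$ if and only if one of the following holds.

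\textup{(a)} $\dim M>8$ and $(r,M)$ is in the following table, where $k\ge2$.
\[
\begin{array}{c|l}
5&\Sp(k+2)/(\Sp(k)\times\Sp(2))\\
6&\SU(k+4)/\mathrm S(\Un(k)\times\Un(4)),\qquad \SO(9)/(\Un(3)\times\SO(3))\\
8&\SO(k+8)/(\SO(k)\times\SO(8))\\
9&\mathrm F_4/\Spin(9)\\
10&\mathrm E_6/\Spin(10)\cdot\Un(1)\\
12&\mathrm E_7/\Spin(12)\cdot\SU(2)\\
16&\mathrm E_8/(\Spin(16)/\ZZ_2)
\end{array}
\]

\textup{(b)} $\dim M=8$ and one of the following holds:
\begin{itemize}
\item $r=5$ and $M$ is $\HH P^2$, $\mathrm{Gr}_2(\CC^4)$ or $\mathrm G_2/\SO(4)$;
\item $r=6$ and no factor of $M$ is $S^4$, $\SO(7)/\SO(6)$, $S^8$, $\HH P^2$ or $\mathrm G_2/\SO(4)$;
\item $r=8$.
\end{itemize}
In particular, rank $7$ never occurs.
\end{theorem}

\begin{theorem}\label{B}
An equal rank space $G/H$ carries an invariant even Clifford structure of rank $4$ if and only if
\begin{enumerate}
\item[(a)] there is a closed connected subgroup $H\subset K\subset G$ such that each of $G/K$ and $K/H$ is a point or belongs to $\QQ$; or
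\item[(b)] $G/H=\Sp(n)/(\Un(1)\times\Un(1)\times\Sp(n-2))$ with $n\ge3$.
\end{enumerate}
\end{theorem}

Theorem \ref{A}(a) follows from a rigidity statement that needs only invariance under a maximal torus.

\begin{theorem}\label{C}
Let $M=G/H$ be an equal rank space of dimension greater than $8$, and let $T\subset H$ be a maximal torus. Suppose that $\m$ carries a $T$-invariant even Clifford structure of rank $r\ge5$. Then $G$ is simple, and either $M$ is symmetric, or $r=6$ and $M=\SO(9)/(\Un(3)\times\SO(3))$.
\end{theorem}

Finally we drop the assumption $\chi(M)\ne0$. Let $d_r$ be the real dimension of an irreducible $\Cl_r^0$-module, so that $2^{r/2-1}\le d_r\le2^{(r+1)/2}$.

\begin{theorem}\label{D}
Let $G$ be compact. If $G/H$ has positive dimension and carries an invariant even Clifford structure of rank $r$, then
\[
\rk G-\rk H\ \ge\ \sqrt{d_r/2}-\lfloor r/2\rfloor-5 .
\]
For every $r$ there is an example with $\rk G-\rk H\le\sqrt{d_r/2}+O(d_r^{1/4})$. Hence the largest rank that occurs with $\rk G-\rk H\le c$ is $4\log_2c+O(1)$ as $c\to\infty$.
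\end{theorem}

The idea of comparing translates of spin weights with the roots of $G$ comes from \cite{MP,MPS}. We combine it with a list of the ways in which a vector can be a sum of two roots.

\section{Sums of two roots}

Until Section \ref{corank}, $M$ is an equal rank space. Then $G$ is semisimple, $H$ is connected, and $M$ is a product of equal rank spaces of the simple factors of $G$. Let $R\supset R_H$ be the root systems of $G$ and $H$ for a maximal torus $T\subset H$. The weights of $\m^\CC$ form the set $W=R\setminus R_H$, and each has multiplicity one. The set $W$ spans $\mathfrak t^*$ and is stable under the Weyl group of $H$.

A \emph{triple} is a set of three roots with sum zero. Recall that $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ when $\alpha,\beta,\alpha+\beta$ are roots. Hence $M$ is symmetric if and only if $W$ contains no triple, and
\begin{equation}\label{closed}
\text{no element of $W$ is a sum of two elements of $R_H$.}
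\end{equation}

We use the Borel--de Siebenthal description of subgroups of maximal rank \cite{BS}. If $G$ is simple and $\dim M\le8$, then $\rk G\le4$, and that description gives the following list, arranged by dimension:
\begin{equation}\label{low}
\begin{array}{c|l}
2&S^2\\
4&S^4,\ \CC P^2\\
6&\SU(4)/\Un(3),\ \SO(7)/\SO(6),\ \mathrm G_2/\SU(3),\ \Sp(2)/\Un(2),\\
 &\SU(3)/T^2,\ \Sp(2)/(\Un(1)\times\Sp(1))\\
8&S^8,\ \CC P^4,\ \HH P^2,\ \mathrm{Gr}_2(\CC^4),\ \mathrm G_2/\SO(4),\ \Sp(2)/T^2 .
\end{array}
\end{equation}
All of these are isotropy irreducible except $\SU(3)/T^2$, $\Sp(2)/(\Un(1)\times\Sp(1))$ and $\Sp(2)/T^2$.

\emph{Norm} means squared length. Long roots have norm $2$, and in a simply laced system all roots count as long. We use the usual coordinates:
\[
B_n=\{\pm e_i,\pm e_i\pm e_j\},\quad C_n=\{\pm2e_i,\pm e_i\pm e_j\},\quad F_4=B_4\cup\{\tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4)\}.
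\]
The $e_i$ are orthogonal. They have norm $1$ for $B_n$ ($n\ge2$) and $F_4$, and norm $\frac12$ for $C_n$ ($n\ge3$). Put $\sigma=e_1+e_2+e_3$.

A \emph{pair with sum $v\ne0$} is a set $\{\alpha,\alpha'\}$ of two distinct roots with $\alpha+\alpha'=v$. A \emph{packet of size $k$ with sum $v$} is a union $P$ of $k$ such pairs with $P\cap-P=\emptyset$. Since $R$ is reduced and $0\notin R$,
\begin{equation}\label{notin}
v\notin P\cup-P .
\end{equation}

\begin{lemma}\label{pairs}
Suppose there are at least two pairs with sum $v$. Then all of them lie in one irreducible component of $R$. If this component is simply laced, $v$ is a root or has norm $4$. For $B_n$ and $C_n$ the possibilities, up to the Weyl group, are as follows.
\[
\begin{array}{c|l|l}
&v&\text{pairs}\\\hline
B_n&e_1&\{e_1\pm e_j,\mp e_j\},\ j\ge2\\
&e_1+e_2&\{e_1,e_2\};\ \{e_1\pm e_j,e_2\mp e_j\},\ j\ge3\\
&\sigma&\{e_i,\sigma-e_i\},\ i\le3\\
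&2e_1&\{e_1+e_j,e_1-e_j\},\ j\ge2\\
&\sigma+e_4&\text{three pairs }\{e_i+e_j,e_k+e_l\}\\\hline
C_n&2e_1&\{e_1+e_j,e_1-e_j\},\ j\ge2\\
&e_1+e_2&\{2e_1,e_2-e_1\};\ \{2e_2,e_1-e_2\};\ \{e_1\pm e_j,e_2\mp e_j\},\ j\ge3\\
&e_1+\sigma&\{2e_1,e_2+e_3\};\ \{e_1+e_2,e_1+e_3\}\\
&\sigma+e_4&\text{three pairs }\{e_i+e_j,e_k+e_l\}
\end{array}
\]
For $F_4$ they are the first four lines for $B_4$, with respectively $4,2,1,0$ additional pairs of half-integral roots.
\end{lemma}

\begin{proof}
The first claim follows by projecting $v$ to the spans of the components. In the simply laced case let $v=\alpha+\alpha'=\gamma+\gamma'$ be two different decompositions. Then
\begin{equation}\label{two}
\tfrac12|v|^2=\ip\gamma v=\ip\gamma\alpha+\ip\gamma{\alpha'}\le2 .
\end{equation}
So $|v|^2\in\{2,4\}$. If $|v|^2=2$, then $\ip\alpha{\alpha'}=-1$ and $v$ is a root.

For $B_n$ and $C_n$, the absolute values of the coordinates of $v$ add up to at most $4$, and the table follows by inspection.

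The Weyl group of $F_4$ permutes transitively the three non-zero classes of the root lattice modulo the lattice spanned by the long roots. So we may take $v$ integral. A pair then lies in $B_4$ or consists of two half-integral roots. The latter requires $v\in\{0,\pm1\}^4$ with a zero coordinate. Finally, $\sigma+e_4$ is conjugate to $2e_1$.
\end{proof}

Let $P$ be a packet of size $k\ge2$ with sum $v$, in a component other than $G_2$. For each of its pairs, $2\ip\alpha v=|v|^2+|\alpha|^2-|\alpha'|^2$. Two long roots have a sum of even norm, and a long and a short root have a sum of odd norm. Together with the table this gives:
\begin{enumerate}
\item[(P1)] If $|v|^2$ is even, then $\ip\alpha v=|v|^2/2$ on $P$, so $P\cup-P$ contains no triple.
\item[(P2)] Always $\ip\alpha v\ge(|v|^2-1)/2$ on $P$, and $\ip\alpha v=\lceil|v|^2/2\rceil$ for long $\alpha\in P$. So $P\cup-P$ contains no triple of long roots.
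\item[(P3)] If $|v|^2=4$, the type is not $C_n$, and $P=\{f_0\pm f_j:1\le j\le k\}$ with $f_0=v/2,f_1,\dots,f_k$ orthonormal. Indeed all roots of $P$ are long, and equality holds in \eqref{two}.
\item[(P4)] In type $C_n$, $P$ contains at most one long root.
\end{enumerate}

\section{Grids}

We say that $W$ is a \emph{grid} if
\[
W=P\cup-P,\qquad P=X+A,\qquad |X|=4,\quad|A|=k,\quad|W|=8k .
\]
The sets $X+a$ are the \emph{rows} and the sets $x+A$ are the \emph{columns}. Two rows give a packet $(X+a)\cup-(X+a')$ of size $4$ with sum $a-a'$. Likewise two columns give a packet of size $k$ with sum $x-x'$.

\begin{proposition}\label{grid}
If $W$ is a grid with $k\ge2$, then $R$ is irreducible. Moreover, either $W$ contains no triple, or $R=B_4$ and, up to a signed permutation of the coordinates, the rows are
\begin{equation}\label{exc}
e_i+\{0,\ e_4,\ -e_4,\ -\sigma\},\qquad i=1,2,3.
\end{equation}
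In the second case $M=\SO(9)/(\Un(3)\times\SO(3))$.
\end{proposition}

\begin{proof}
Any two rows lie in one component by Lemma \ref{pairs}, so $R$ is irreducible. It is not $G_2$, since $|W|\ge16$.

\smallskip\noindent\textbf{Case 1: all roots in $W$ have the same length.}
The roots of this length form a simply laced root system, which we rescale to norm $2$. Since $|x+a|$ is constant, the spaces $V_X=\operatorname{span}(X-X)$ and $V_A=\operatorname{span}(A-A)$ are orthogonal. After translating $X$ and $A$ we can write
\[
P=c+X+A,\qquad X\subset V_X,\quad A\subset V_A,\quad c\perp V_X+V_A.
\]
Both $|x|$ and $|a|$ are then constant.

By Lemma \ref{pairs}, the non-zero differences $x-x'$ and $a-a'$ have norm $2$ or $4$. If $|x-x'|^2=|a-a'|^2=4$, then $c+x+a$ and $c+x'+a'$ are opposite, which is excluded. So one of $X,A$, call it $Z$, is a regular simplex with edges of norm $2$, centred at $0$. The cosines of the angles between elements of $\pm Z$ are $\pm1$ and $\pm1/(|Z|-1)$.

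Suppose that $W$ contains a triple. Its projection to the span of $Z$ consists of three vectors at mutual angles $2\pi/3$. This forces $|Z|=3$, so $Z=A$. It also forces the triple to lie in $P$ or in $-P$. Hence $c=0$, $|a|^2=\frac23$, $|x|^2=\frac43$, and $X=\{x_1,\dots,x_4\}$ with $x_1+x_2+x_3=0$.

Products of distinct $x_i$ equal $\frac13$ or $-\frac23$, and those among $x_1,x_2,x_3$ equal $-\frac23$. Since $\ip{x_4}{x_1+x_2+x_3}=0$, we may assume
\[
\ip{x_4}{x_1}=\ip{x_4}{x_2}=\tfrac13,\qquad\ip{x_4}{x_3}=-\tfrac23.
\]
Then $x_1-x_4=(x_1+a)-(x_4+a)$ is a root. It has no $V_A$-component, so it lies in $R_H$. Reflecting $x_2+a$ in it gives $-x_3-x_4+a\in W$. As $a\notin-A$, we get $y=-x_3-x_4\in X$. But $\ip y{x_1}=\frac13$ forces $y=x_4$, that is $x_3=-2x_4$, which is absurd. So $W$ contains no triple.

From now on $W$ contains roots of both lengths.

\smallskip\noindent\textbf{Case 2: $R=C_n$.}
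By (P4), any two rows together contain at most one long root. So the long roots in $W$ are, say, $\pm2e_1$. Then $2e_j\in R_H$ for $j\ge2$, so $W$ is stable under all sign changes of the coordinates. Its short roots therefore come in quadruples $\pm e_i\pm e_j$. This gives $|W|\equiv2\pmod4$, a contradiction.

\smallskip\noindent\textbf{Case 3: $R=B_n$.}
Call an integral vector odd or even according to its coordinate sum. The short roots are the odd ones. We first observe:

\smallskip
$(\dagger)$ \emph{If $p\ge3$ and $u+e_1,\dots,u+e_p$ are roots, then $u=0$, or $u=\pm e_l$ with $l>p$, or $p=3$ and $u=-\sigma$.}
\smallskip

Indeed these roots have the same parity, hence the same length. So the first $p$ coordinates of $u$ equal one integer $t$, and $(t+1)^2+(p-1)t^2\le2$. This gives $(\dagger)$.

Now suppose that a row or column equals $\{e_1,\dots,e_p\}$ with $p\ge 3$, so that $P$ is a union of translates of this set. Unless the translate by $-\sigma$ occurs, $\ip{\cdot}{e_1+\dots+e_p}=1$ on $P$, and $W$ contains no triple.

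\emph{Suppose some $a-a'$ is odd.} It is the sum of a packet of size $4$. By Lemma \ref{pairs} we may assume $a-a'=e_1$ and index the columns by $\{2,3,4,5\}=I\sqcup J$, so that their entries in the rows $(a,a')$ are
\[
(e_1+e_i,\ e_i)\quad(i\in I),\qquad(-e_j,\ -e_1-e_j)\quad(j\in J).
\]
If $I$ or $J$ is empty, one row is $\{e_2,\dots,e_5\}$ or its negative. Then $(\dagger)$ with $p=4$ shows that there is no triple.

Otherwise, columns $i\in I$ and $j\in J$ differ by $e_1+e_i+e_j$. By Lemma \ref{pairs},
\[
W\subset\bigcup_{i\in I,\,j\in J}\pm\{e_1,\ e_i,\ e_j,\ e_1+e_i,\ e_1+e_j,\ e_i+e_j\}.
\]
Take $l\ne l'$, both in $I$ or both in $J$. Then $e_1-e_{l'}$ and $e_l+e_{l'}$ lie in $R_H$, while their sum lies in $W$. This contradicts \eqref{closed}.

\emph{Suppose all $a-a'$ are even.} A column containing a short root then consists of short roots, and we may assume it is $\{e_1,\dots,e_k\}$. If $k=2$, the two rows give a packet with sum $e_1-e_2$, and $W$ contains no triple by (P1).

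If $k\ge3$ and there is a triple, $(\dagger)$ gives $k=3$. The columns are then the translates of $\{e_1,e_2,e_3\}$ by $0,-\sigma,u_1,u_2$, with $u_1,u_2\in\{\pm e_l:l>3\}$. For every $l>3$ we have $e_l\in R_H$. Since $e_1\in W$, \eqref{closed} gives $e_1\pm e_l\in W$. Hence $n=4$ and $\{u_1,u_2\}=\{\pm e_4\}$. This is \eqref{exc}, and $R_H=\{e_i-e_j:i\ne j,\ i,j\le3\}\cup\{\pm e_4\}$.

\smallskip\noindent\textbf{Case 4: $R=F_4$.}
By \cite{BS}, $R_H$ lies in $B_4$, $C_3+A_1$ or $A_2+A_2$. The possibilities with at least $16$ roots are therefore $B_4$, the system $D_4$ of long roots, $C_3+A_1$, $C_3$ and $B_3$. They have $32,24,20,18,18$ roots. In the first two cases $W$ has no long root. Since $|R_H|=48-8k$, we get $k\ge5$. By Lemma \ref{pairs}, all non-zero differences $x-x'$ are then roots.

Let $\Pi=\operatorname{span}(\sigma,e_4)$ and
\[
\Delta=\{e_4,\,-e_4,\,-\sigma\}\cup\{0,\ \tfrac12(-\sigma+e_4),\ \tfrac12(-\sigma-e_4)\}\subset\Pi .
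\]
These are the vertices and edge midpoints of an equilateral triangle of side $2$. The cosets of $\Pi$ partition $F_4$ into the six single roots $e_i-e_j$, the six sets $\pm(e_i+\Delta)$ (here $i,j\le3$), and a hexagon of short roots in $\Pi$.

Call two points of $X$ equivalent if they are congruent modulo the lattice spanned by the long roots. Distinct equivalent points differ by a long root, and inequivalent points by a short root. Subsystems of type $A_2$ with a given root length are conjugate in $F_4$. There are three cases.

(i) \emph{Three points are equivalent.} We may assume they are $e_1,e_2,e_3$. For $a\in A$ the three roots $a+e_i$ have the same length. So $a\in\Pi$, and hence $a\in\Delta$. As $k\ge5$, $A$ contains a whole side $\{a-s,a,a+s\}$ of $\Delta$, where $s$ is a short root. For $\alpha\in X+a$ we have
\[
2|\alpha|^2+2=|\alpha+s|^2+|\alpha-s|^2\le4,
\]
so $\alpha$ is short and orthogonal to $s$. Up to sign there are only three such roots, whereas the row contains four.

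(ii) \emph{Three points are pairwise inequivalent.} We may assume their differences lie in $\Pi$. The rows and their negatives then contain $2k$ disjoint equilateral triangles of side $1$, each in a coset of $\Pi$. The hexagon contains no such triangle. Any two such triangles in $\Delta$ meet, since each contains two of the three midpoints. So $2k\le6$, a contradiction.

(iii) \emph{There are two classes of two points.} We may assume that one class is $\{e_1,e_2\}$ and that the other contains $0$. The fourth point is a long root having product $1$ with $e_1$ and $e_2$, so $X=\{0,e_1,e_2,e_1+e_2\}$. A row of integral roots would have three different norms. So $W$ consists of half-integral roots, and $|W|\le16$, a contradiction.
\end{proof}

\section{Rank at least five}

\begin{proof}[Proof of Theorem \ref{C}]
Put $s=5$ if $r$ is odd and $s=6$ if $r$ is even. The abelian algebra $\rho_*(\mathfrak t)\subset\so(r)$ preserves some $\mathbb R^s\subset\mathbb R^r$. So each element of $\mathfrak t$ acts on $\m$ as an element of $\varphi(\so(s))$ plus a skew-symmetric endomorphism commuting with $\varphi(\Cl_s^0)$; compare \cite[Lemma 3.2]{MP}.

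If $s=6$, then $\Cl_6^0=\CC(4)$, and $\mathfrak t$ acts on $\m=\CC^4\otimes\CC^k$ through $\su(4)\oplus\mathfrak u(k)$. So $W$ is a grid. If $s=5$, then $\Cl^0_5=\HH(2)$, and $\mathfrak t$ acts on $\m^\CC=\CC^4\otimes\CC^{2k}$ through $\mathfrak{sp}(2)\oplus\mathfrak{sp}(k)$. So $W=X+(A\cup-A)$ with $X=-X$, which is again a grid.

By Proposition \ref{grid}, it remains to show that \eqref{exc} forces $r=6$. The rows \eqref{exc} have no centre of symmetry, so $r$ is even. Since $\dim M=24$ and $d_{10}=32$, we have $r\le8$.

Suppose $r=8$. Then $\m=S_+\otimes\mathbb R^{p}\oplus S_-\otimes\mathbb R^{q}$ with $p+q=3$, where $S_\pm$ are the half-spin modules. For suitable $\beta_j\in\mathfrak t^*$, the weights of $S_\pm$ are the elements of $X\pm\beta_4$ and their negatives, where
\[
X=\{\varepsilon_1\beta_1+\varepsilon_2\beta_2+\varepsilon_3\beta_3:\ \varepsilon_j=\pm1,\ \varepsilon_1\varepsilon_2\varepsilon_3=1\}.
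\]
The weight sets $A_+,A_-$ of $\mathbb R^p,\mathbb R^q$ are symmetric, and both lie in a single set $\{0,\pm a\}$. So $W$ is a grid with $A=(A_++\beta_4)\cup(A_--\beta_4)$. The barycentres of its rows lie in $\operatorname{span}(a,\beta_4)$. By Proposition \ref{grid} this grid must also have the form \eqref{exc}. But there the three barycentres $e_i-\sigma/4$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $r\ge5$, $\dim M$ is a multiple of $8$. Suppose first that $\dim M>8$. On a symmetric space every invariant structure is parallel. So Theorem \ref{C} and the classification \cite[Theorem 2.14]{MS} recalled in the introduction show that $(r,M)$ is in the table.

Conversely, for each symmetric space in the table, $\h$ has an ideal $\so(r)$ acting on $\m$ by a multiple of a spin or half-spin representation. This gives the standard invariant structure.

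For $\SO(9)/(\Un(3)\times\SO(3))$, let $F$ be the standard module of $\Un(3)$, and let $N$ be the complexified standard module of $\SO(3)$. The complex module
\[
\bigl(N\oplus(\det F)^{-1}\bigr)\otimes_\CC F\ \cong\ \CC^4\otimes\CC^3
\]
has the weights \eqref{exc}, so its underlying real module is $\m$. Let $\Cl^0_6=\CC(4)$ act on the first factor. The group $H$ acts through $\Un(4)\times\Un(3)$, so this action is equivariant for a homomorphism $H\to\mathrm{PU}(4)=\mathrm{PSO}(6)$. (The underlying isomorphism $\Lambda^2F^*\cong F\otimes(\det F)^{-1}$ is the one used for $\SO(7)/\Un(3)$ in \cite{MPS}.)

Now let $\dim M=8$. A structure of rank $5,6,7,8$ exists exactly when $H$ acts through a conjugate of $\Sp(2)\Sp(1)$, $\Un(4)$, $\Spin(7)$, $\SO(8)$, respectively. For $r=8$ this is no condition, and for $r=5$ it means $M\in\QQ$.

For $r=6$ it means that every factor of $M$ has an invariant almost complex structure. The five excluded spaces have absolutely irreducible isotropy modules, so they have none. The other spaces in \eqref{low} are flag manifolds or $\mathrm G_2/\SU(3)$, so they have one.

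For $r=7$, the weights $\pm\beta_1\pm\beta_2\pm\beta_3$ consist of a packet of size $2$ and its negative. So $G$ is simple. By Lemma \ref{pairs}, $B_2$ has no packet of size $2$. Hence $M$ is symmetric, by \eqref{low}. Its holonomy then lies in $\Spin(7)$, which makes it Ricci-flat. This is impossible for a symmetric space of compact type.
\end{proof}

\section{Rank four}

Call an $H$-module \emph{quaternionic} if it has an orthogonal $\HH$-module structure normalized by $H$. Every $4$-dimensional module is quaternionic, since $\SO(4)=\Sp(1)\Sp(1)$. As $\Cl_4^0=\HH\oplus\HH$, a rank $4$ structure amounts to a splitting $\m=\m_1\oplus\m_2$ into quaternionic submodules, one of which may be zero.

Let $\mathfrak n\subset\m$ be quaternionic and non-zero. Then $\h$ acts on $\mathfrak n^\CC=\CC^2\otimes F$ through $\mathfrak{sp}(1)\oplus\mathfrak{sp}(F)$. Let $\pm v/2$ be the weights of $\CC^2$, and let $P$ be the set of weights of $F$ translated by $v/2$. Since weights have multiplicity one, $P$ is a packet with sum $v$. The weights of $\mathfrak n^\CC$ form $Q=P\cup-P$. There are two cases.
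\begin{itemize}
\item If $\h\to\mathfrak{sp}(1)$ is onto, then $\{\pm v\}$ is a component of $R_H$. The corresponding ideal acts trivially on $F$, since otherwise two weights of $F$ would differ by $v$ and give a multiple weight of $\mathfrak n^\CC$. So the two roots in each pair have equal length.
\item Otherwise $v\perp R_H$, and we call $v$ \emph{central}. Then $P$ is the weight set of an $\h$-submodule $V\subset\mathfrak n^\CC$, which has an $[\h,\h]$-invariant symplectic form.
\end{itemize}
In particular:
\begin{enumerate}
\item[(Q1)] Every root in $R_H\setminus\{\pm v\}$ is orthogonal to $v$.
\item[(Q2)] If $v$ is not a root, or some pair in $P$ has roots of different lengths, then $v$ is central.
\item[(Q3)] If $v$ is central, then $(P+R_H)\cap R\subset P$.
\end{enumerate}

\begin{proposition}\label{four}
Let $G$ be simple and $\dim M>2$. Suppose $\m=\m_1\oplus\m_2$, where each $\m_i$ is a submodule that is quaternionic or has dimension at most $4$. Then either $M$ is as in Theorem \ref{B}(b), or there is a connected $K\supset H$ with $G/K\in\QQ$ such that $\kk/\h$ is quaternionic or has dimension at most $4$.
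\end{proposition}

\begin{proof}
If $G=\mathrm G_2$, then $H\ne\SU(3)$, whose isotropy module is irreducible of dimension $6$. So we can take $K=\SO(4)$. Assume from now on that $G\neq\mathrm G_2$.

Call $\m_i$ \emph{small} if $\dim\m_i\le4$, and \emph{large} otherwise. If both are small, \eqref{low} shows that $M$ fibres homogeneously over $S^4$ or $\CC P^2$ with fibre of dimension at most $4$. So assume that some summand is large.

Write $W=Q_1\sqcup Q_2$, where $Q_i$ is the weight set of $\m_i^\CC$. A large $\m_i$ has a packet $P_i$ of size at least $2$, with sum $v_i$. For a long root $w$ put
\[
\Lambda(w)=\{\alpha\in R:\ip\alpha w=\pm1\}.
\]
This is the set of isotropy weights of the Wolf space $G/K_w$, where $K_w$ is the normalizer of the $\SU(2)$ with roots $\pm w$ \cite{W}. Say that a large $\m_i$ is of \emph{Wolf type}, with long root $w$, if
\begin{itemize}
\item $Q_i\subset\Lambda(w)$ and $Q_i$ is stable under the reflection $s_w$; and
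\item $R_H\setminus\{\pm w\}$ is orthogonal to $w$.
\end{itemize}
In that case $\Lambda(w)\subset W$ and $H\subset K_w$. If $v_i$ is a long root, then $\m_i$ is of Wolf type by (P1) and (Q1).

\smallskip\noindent\textbf{Step 1: a large summand whose sum has norm $4$ is of Wolf type.}
Say $P_1=\{f_0\pm f_j:1\le j\le k\}$ as in (P3). Then $v_1=2f_0$ is central. The set $D=\{\pm f_i\pm f_j:1\le i<j\le k\}$ consists of roots.

If $\gamma\in R_H$ is not orthogonal to some $f_j$, then one of $\gamma+f_0\pm f_j$ is a root. It lies in $P_1$ by (Q3), so $\gamma\in D$. If $k=2$, it follows that $\m_1$ is of Wolf type with $w=f_1+f_2$.

Suppose $k\ge3$. We derive a contradiction. After sign changes, the closed subsystem $D\cap R_H$ of $D$ is a union of systems $\{f_i-f_j\}$ of type $A$ and systems $\{\pm f_i\pm f_j\}$ of type $D_p$, $p\ge2$, on disjoint sets of indices. A factor $D_p$ would give a subalgebra $\so(2p)\subset[\h,\h]$ acting on $V$ as $\CC^{2p}$ plus a trivial module. This module has no invariant symplectic form, so there is no such factor.

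Hence all $f_i+f_j$ lie in $Q_2$, and $\m_2$ is large. By (P2), $Q_2$ contains no triple $\{f_i-f_j,\,f_j+f_l,\,-f_i-f_l\}$. So $D\cap R_H=\{f_i-f_j\}$, and the Weyl group of $H$ permutes $f_1,\dots,f_k$. In particular,
\begin{equation}\label{orbit}
\text{no pair of $P_1$ lies in a single orbit of the Weyl group of $H$.}
\end{equation}

Since $k\ge3$, (Q1) shows that $v_2$ is orthogonal to all $f_i-f_j$. So $t=\ip{v_2}{f_j}$ is the same for all $j\ge1$. Replacing $(P_2,v_2)$ by its negative if necessary, (P2) gives $f_i+f_j\in P_2$ and $2t=\lceil|v_2|^2/2\rceil\in\{1,2\}$. Note also that $\ip{v_2}{f_0}+t=\ip{v_2}{f_0+f_1}$ is an integer.

If $t=\frac12$, then $|v_2|^2\le2$, so $v_2$ is a root by Lemma \ref{pairs} (the type is not $C_n$). Since $\ip{v_2}{f_0}\notin\ZZ$, it lies neither in $R_H$ nor in $Q_1$. So $v_2\in Q_2$, contrary to \eqref{notin}.

If $t=1$, write $v_2=f_1+\dots+f_k+g$ with $g\perp f_1,\dots,f_k$ and $k+|g|^2\in\{3,4\}$.
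\begin{itemize}
\item If $k=4$, then $g=0$. The packet $P_2$ has a sum of norm $4$ and size at least $3$, so \eqref{orbit} applies to $P_2$ as well. The pair $\{f_1+f_2,f_3+f_4\}$ violates it.
\item If $k=3$, then $f_3+g=v_2-(f_1+f_2)\in P_2$, so $g\ne\pm f_0$. As $|g|\le1$ and $\ip g{f_0}\in\ZZ$, we get $g\perp f_0$. The roots $f_0-f_3$ and $f_3+g$ have product $-1$, so $f_0+g$ is a root. It lies neither in $R_H$ nor in $Q_1$. By (P2) it does not lie in $Q_2$ either, because $0\le\ip{f_0+g}{v_2}=|g|^2<(|v_2|^2-1)/2$.
\end{itemize}
This completes Step 1.

Call a large summand \emph{exotic} if its sum is neither a long root nor of norm $4$. Every other large summand is of Wolf type. By Lemma \ref{pairs}, exotic summands occur only in types $C_n$, $B_n$ and $F_4$. In Steps 2--4 we assume that $\m_1$ is exotic.

\smallskip\noindent\textbf{Step 2: $R=C_n$.}
Here $H$ is a product of blocks $\Un(p)$ and $\Sp(q)$. A block $\Un(p)$ with $p\ge2$ gives an irreducible submodule $S^2\CC^p\subset\m$ of real dimension at least $6$, with at least four long roots as weights. By (P4) it fits in neither summand. So $H=\Un(1)^u\times\prod\Sp(q_j)$.

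No component of $R_H$ consists of two short roots. Hence the sum of an exotic summand is central, and it involves only coordinates of $\Un(1)$-blocks.

Suppose that $v_1$ involves at least three coordinates. Then $u\ge3$, so $W$ contains the $18$ roots of a $C_3$. By (P4), $Q_2$ contains at least four long roots, and $\m_2$ is small. The table gives $|W|\le12+4$, a contradiction.

So every exotic sum is a short root, say $v_1=e_1+e_2$. By \eqref{notin} and (P4), $Q_2$ contains $e_1+e_2$ and one of $2e_1,2e_2$. If $\m_2$ is small, these two roots and their negatives are all of $Q_2$. If $\m_2$ is large, it is exotic, because $Q_2$ contains a long root. Then $u\le2$ by (P4), so $v_2=\pm e_1\pm e_2$.

In both cases every root in $W$ involves $e_1$ or $e_2$. Hence $H=\Un(1)^2\times\Sp(n-2)$.

\smallskip\noindent\textbf{Step 3: $R=B_n$.}
Suppose $v_1=e_1$. We may assume $P_1=\{e_1+e_j,-e_j:j\in J\}$ with $2,3\in J$. By (Q2), $v_1$ is central, so $e_1$, $e_1-e_2$ and $e_1-e_3$ lie in $W$. So does $e_2+e_3$, by (Q3) applied to $-e_2\in P_1$. These four roots are not in $Q_1$, so they lie in $Q_2$.

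View a long root $\pm e_i\pm e_j$ as an edge $ij$. Then $Q_2$ contains a short root and the triangle $123$. The only such packets in the table have sum $\pm e_1\pm e_2\pm e_3$ and size $3$. This puts $e_2$ in $Q_1\cap Q_2$, a contradiction.

So every exotic sum is conjugate to $\sigma$. Say $v_1=\sigma$, which is central.

If $n=3$, then $H\subset\Un(3)$. Moreover $H\ne T$, since otherwise $\dim\m_2\in\{6,10\}$. So we can take $K=\Un(3)$.

If $n\ge4$, then $Q_2$ contains all $\pm e_i\pm e_l$ with $i\le3<l$. Thus $\m_2$ is large and involves at least four coordinates. It is therefore not exotic, so it is of Wolf type, with some root $w$. The root $w$ involves exactly one of $e_i,e_l$ whenever $i\le3<l$. This forces $n=5$ and $w=\pm e_4\pm e_5$. Then $\Lambda(w)\cap Q_1=\emptyset$, so $Q_2=\Lambda(w)$. Take $K=K_w$, for which $\kk/\h\cong\m_1$.

\smallskip\noindent\textbf{Step 4: $R=F_4$.}
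Again view long roots as edges. The long roots of any $\Lambda(w)$ form a $4$-cycle. So a summand whose graph has a vertex with three neighbours is exotic. By Lemma \ref{pairs}, an exotic summand has at most six long roots as weights.

If $v_1=\sigma$, then $Q_2$ contains the twelve roots $\pm e_i\pm e_4$, $i\le3$. This contradicts the previous paragraph.

If $v_1=e_1$, then all $\pm e_1\pm e_j$ lie in $W$ by (Q1). For each $j$, $P_1$ contains at most one of $e_1\pm e_j$. After sign changes, $Q_2$ contains $\pm(e_1-e_j)$ for $j=2,3,4$. So $\m_2$ is exotic and $Q_2$ has no other long roots. All long roots in $Q_1$ involve $e_1$. Hence $e_1+e_3\in Q_1$ and $e_2+e_3\in R_H$. Now $(e_1-e_2)+(e_2+e_3)=e_1+e_3$ contradicts the invariance of $\m_2$.

\smallskip\noindent\textbf{Step 5: no summand is exotic.}
We may assume that $\m_1$ is of Wolf type, with root $w_1$. Put $K=K_{w_1}$. If $Q_1=\Lambda(w_1)$, then $\kk/\h\cong\m_2$ and we are done.

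Otherwise $Q_2$ contains four roots $\pm\alpha,\pm(w_1-\alpha)$ of $\Lambda(w_1)$. If $\m_2$ is small, this gives $W=\Lambda(w_1)$ and $H=K$.

So let $\m_2$ be of Wolf type, with root $w_2$. Then $W=\Lambda(w_1)\cup\Lambda(w_2)$. Since $\Lambda(w_2)$ contains $\alpha$ and $w_1-\alpha$ but no triple, $w_1\notin\Lambda(w_2)$. Equivalently $w_2\notin\Lambda(w_1)$, so $w_2\in R_H$. Thus $\pm w_2$ are the roots of an ideal $\su(2)$ of $\h$. The weights of $\kk/\h$ lie in $\Lambda(w_2)$, so this ideal acts on $\kk/\h$ by a multiple of its standard representation. Hence $\kk/\h$ is quaternionic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Existence.} In case (a), $\m\cong\g/\kk\oplus\kk/\h$, and both summands are quaternionic.

In case (b), let $\m_2$ be the $4$-dimensional submodule with weights $\pm2e_2$ and $\pm(e_1+e_2)$. Let $L_1,L_2$ be the characters of $H$ with weights $e_1,e_2$, and put $E=L_1^2\oplus(L_1\otimes\CC^{2n-4})$. Comparing weights shows that the complement $\m_1$ of $\m_2$ is the real module underlying
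\[
E\oplus(E^*\otimes L_1L_2).
\]
The group $H$ preserves the natural symplectic form on this space up to the character $L_1L_2$. So it acts through $\Un(1)\cdot\Sp(2n-3)$, and $\m_1$ is quaternionic.

\emph{Necessity.} If $G$ is simple, apply Proposition \ref{four}. In its second alternative, $\dim\kk/\h$ is divisible by $4$. So $\kk/\h$ is quaternionic, and by \cite{MPS} the space $K/H$ is a point or belongs to $\QQ$.

Suppose $G$ is not simple. By Lemma \ref{pairs}, a large summand is tangent to a single factor of $M$. Also, every $4$-dimensional equal rank space belongs to $\QQ$. Counting dimensions leaves three possibilities:
\begin{itemize}
\item $M=S^2\times S^2$;
\item $M$ is a product of two members of $\QQ$;
\item $M=G_1/H_1\times S^2$, where $G_1$ is simple and $\dim G_1/H_1$ is at least $6$ and congruent to $2$ modulo $4$.
\end{itemize}
The first two satisfy (a). In the third, intersect $\m_1$ and $\m_2$ with the isotropy module of $G_1/H_1$ and apply Proposition \ref{four}. The spaces in (b) have dimension $8n-8$, so we obtain $K_1$ with $G_1/K_1\in\QQ$. By dimension, $K_1/H_1=S^2$. Then $K=K_1\times\SU(2)$ satisfies (a), with $K/H=S^2\times S^2$.
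\end{proof}

\subsection*{Remark on non-projective structures}
For the structure constructed in case (b), $v_1=e_1+e_2$ and we can take $v_2=e_1+3e_2$. Then $(v_1\pm v_2)/2$ are weights of characters of $H$, so $\rho$ lifts to $\SO(4)$. In contrast, \eqref{exc} shows that for any rank $6$ structure on $\SO(9)/(\Un(3)\times\SO(3))$, the representation $\rho_*$ has the weight $\sigma/2$. This is not a weight of $\Spin(9)$, so $\rho$ does not lift. Thus, for non-projective structures, the expectation of \cite{MP} that only symmetric spaces occur is true when $r\ge5$ and $\dim M>8$. For $r=4$ it fails in infinitely many dimensions.

\section{Arbitrary Euler characteristic}\label{corank}

\begin{proof}[Proof of Theorem \ref{D}]
Put $c=\rk G-\rk H$. Let $\mathfrak t$ be a Cartan subalgebra of $\h$, and let $a$ be a weight of $\mathfrak t$ on $\m^\CC$. The subalgebra $\mathfrak s=\ker a\cap\ker\rho_*$ has codimension at most $\lfloor r/2\rfloor+1$ in $\mathfrak t$, and it commutes with $\varphi(\Cl^0_r)$. So the subspace $\m^{\mathfrak s}$ annihilated by $\mathfrak s$ is a non-zero $\Cl_r^0$-module. Hence $\dim\m^{\mathfrak s}\ge d_r$.

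Let $\mathfrak z$ be the centralizer of $\mathfrak s$ in $\g$. Then $\m^{\mathfrak s}$ embeds in the compact Lie algebra $\mathfrak z/\mathfrak s$, whose rank $N$ is at most $c+\lfloor r/2\rfloor+1$. By the classification, a compact simple Lie algebra of rank $n$ has dimension at most $n(2n+15)$. This bound passes to direct sums and holds for abelian algebras. Therefore
\[
d_r\le N(2N+15)\le2(N+4)^2\le 2\bigl(c+\lfloor r/2\rfloor+5\bigr)^2,
\]
which is the stated inequality.

For the examples take $H$ trivial. As observed in \cite{MP}, any $G$ of dimension $d_r$ then carries an invariant structure of rank $r$. Choose $n$ maximal with $\dim\Sp(n)=n(2n+1)\le d_r$. Then $n\le\sqrt{d_r/2}$, and the remainder $d_r-\dim\Sp(n)$ is at most $4n+2$. Choose $n'$ maximal with $\dim\Sp(n')$ at most this remainder. Then $n'\le\sqrt{2n+1}$, and the new remainder $l$ is at most $4n'+2$. The group $G=\Sp(n)\times\Sp(n')\times T^l$ has dimension $d_r$ and rank at most $\sqrt{d_r/2}+O(d_r^{1/4})$.

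The last assertion follows from $\log_2d_r=r/2+O(1)$.
\end{proof}

\end{document}
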